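\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\F}{\mathcal{F}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Pp}{\mathcal{P}^+}
\newcommand{\Pm}{\mathcal{P}^-}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\bf\Large Proportionality of components for reaction-diffusion and Schr\"odinger systems in arbitrary domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
We classify the positive stationary states of systems with attractive coupling and repulsive self-interaction, driven by a general Isaacs operator. Montaru and Sirakov proved that the two components are proportional in the whole space, and for certain solutions in cones, under restrictions on the exponents and the coefficients. We remove these restrictions. The classification holds in every domain, for all exponents, and without any growth assumption. It follows from a universal estimate for the deviation from proportionality. For a wider family of systems we find the exact range of exponents in which proportionality holds for all operators with a given scaling exponent.}

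\section{Introduction}

This paper concerns the nonnegative solutions of
\begin{equation}\label{model}
\left\{\begin{aligned}
-\F[u]&=u\big[v^p(av^q-cu^q)+\mu(x)\big]\\
-\F[v]&=v\big[u^p(bu^q-dv^q)+\mu(x)\big]
\end{aligned}\right.\qquad\mbox{in }\Omega,
\end{equation}
where $\Omega\subseteq\rn$ is a domain, that is, an open connected set, and
\begin{equation}\label{par}
a,b>0,\qquad c,d\ge0,\qquad p\ge0,\qquad q>0,\qquad \mu\in C(\Omega),\quad\mu\le0 .
\end{equation}
Three choices of exponents come from applications (see \cite[Section 1.3]{MSS}):
\begin{itemize}
\item[(i)] $(p,q)=(0,1)$ gives the symbiotic Lotka-Volterra system;
\item[(ii)] $(p,q)=(0,2)$ gives standing waves of coupled cubic Schr\"odinger equations;
\item[(iii)] $(p,q)=(1,1)$ describes a reversible chemical reaction.
\end{itemize}
The diffusion may be inhomogeneous or controlled. Accordingly, $\F$ is an Isaacs operator
$$
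\F[u]=F(D^2u,Du,x)=\sup_{i}\inf_{j}\Big(\mathrm{tr}\big(\mathbf{A}^{ij}(x)D^2u\big)+\mathbf{b}^{ij}(x)\cdot Du\Big),
$$
with $\lambda I\le \mathbf{A}^{ij}\le\Lambda I$ and $|\mathbf{b}^{ij}(x)|\le\beta(x)$ for a bounded function $\beta$; see Definition \ref{defF}. Solutions are continuous viscosity solutions. We write $w=0$ on $\Gamma\subseteq\partial\Omega$ if $w(x)\to0$ as $x$ tends to any point of $\Gamma$. Such a condition is void when $\Omega=\rn$.

In general \eqref{model} is not cooperative and has no variational structure. It can nevertheless be reduced to one equation, if one proves that $u/v$ is constant. This approach was used in \cite{Lou,QS,Da,Fa}, and was developed systematically for the Laplacian by Montaru, Sirakov and Souplet \cite{MSS}. Montaru and Sirakov \cite[Theorems 1.1 and 1.2]{MS} extended the classification to autonomous operators $F(D^2u)$. They assume that $\mu=0$, that
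\begin{equation}\label{old}
ab\ge cd,\qquad q\ge|1-p|,
\end{equation}
and that $\Omega$ is the whole space or a cone with smooth section. In a cone they also need the solution to be bounded, unless $c=d=0$. More recently, Quittner and Souplet \cite[Section 2.2]{QS2} treated nonlinearities which are not powers, for the Laplacian and for bounded solutions in the whole space or a half-space. It was left open in \cite{MSS} whether the restriction on $q$ is necessary, and what happens when $ab<cd$ and $p>0$.

Our first result shows that none of these restrictions is needed.

\begin{thm}\label{main}
Let $\Omega\subseteq\rn$ be any domain, and let $\F$ be an Isaacs operator with $\beta(x)\to0$ as $|x|\to\infty$ in $\Omega$. Assume \eqref{par}, and let $(u,v)$ be a nonnegative solution of \eqref{model}.

(a) Let $ab\ge cd$, and let $K$ be the unique positive root of $a-cK^q=K^p(bK^q-d)$. If $u-Kv=0$ on $\partial\Omega$, then $u\equiv0$, or $v\equiv0$, or $u\equiv Kv$.

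(b) Let $ab<cd$. If $u=v=0$ on $\partial\Omega$, then $u\equiv0$ or $v\equiv0$.
\end{thm}

The boundary of $\Omega$ need not have any regularity, and nothing is assumed about $u$ and $v$ at infinity. Even for the Laplacian, the theorem appears to be new in $\rn$ when \eqref{old} fails (apart from cases with $p=0$ and $cd>0$), and for general unbounded solutions in a half-space. The condition on $\beta$ cannot be replaced by smallness of $\beta$, see Section \ref{secopt}.

The classification is a consequence of the following local estimate.

\begin{thm}\label{mainest}
Let $\F$ be an Isaacs operator, assume \eqref{par} and $ab\ge cd$, and set $\delta=\min\{1,p+q\}$. Let $(u,v)$ be a positive solution of \eqref{model}, $x_0\in\Omega$ and $R>0$. If $u-Kv=0$ on $\partial\Omega\cap B_R(x_0)$, then
$$
\big|u(x_0)^\delta-(Kv(x_0))^\delta\big|^{1/\delta}\le C\Big(\frac1R+\sup_{\Omega\cap B_R(x_0)}\beta\Big)^{\frac{2}{p+q}},
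$$
where $C$ depends only on $n,\lambda,\Lambda,a,b,c,d,p,q$.
\end{thm}

In the models (i)--(iii) the left-hand side is $|u-Kv|$. No subcriticality is required. In contrast, $u$ itself obeys no such bound when $\F=\Delta$, $ab>cd$, $n\ge3$ and $p+q\ge4/(n-2)$, since positive entire solutions then exist.

The works quoted above rest on the fact that $(u-Kv)_+$ is a subsolution, which may be false if $q<|1-p|$. Our proofs depart from them in two ways. First, we use the function
$$
W=\big(u^\delta-(Kv)^\delta\big)_+^{1/\delta}.
$$
It is convex and homogeneous of degree one in $(u,v)$, which suits nonlinear operators. To show that it is a subsolution one compares the right-hand sides divided by $u$ and $v$. For decaying solutions of systems with the Laplacian, these quotients were already compared in \cite{WY}. Second, we do not treat the subsolution $W$ and the supersolution $\min(u,Kv)$ separately, as is done in \cite{MSS,MS}. We work with the whole family $W-\tau v$, $\tau\ge0$. This gives an estimate of Keller-Osserman type which needs no information on $v$ near $\partial\Omega$, and hence none on $\Omega$.

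Section \ref{sec2} states more general results and describes their exact range. Section \ref{sec3} collects known tools, and Section \ref{sec4} contains the basic estimate. The proportionality theorems are proved in Section \ref{sec5}, and the counterexamples are built in Section \ref{sec6}.

\section{More general results and Liouville theorems}\label{sec2}

As in \cite{MSS,MS}, we embed \eqref{model} in the family
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\F[u]&=f(u,v)+\mu(x)u,\qquad& f&=u^rv^p(av^q-cu^q),\\
-\F[v]&=g(u,v)+\mu(x)v,\qquad& g&=v^ru^p(bu^q-dv^q),
\end{aligned}\right.
\end{equation}
and we set $s=p+q$ and $\sigma=p+q+r$. From now on we assume \eqref{par}, $r\ge0$, and
\begin{equation}\label{struct}
r<p+q+1\qquad\mbox{if }\ ab>cd .
\end{equation}
This is automatic for $r\le1$, and is weaker than the hypothesis $q\ge|p-r|$ of \cite{MSS,MS}. We put
$$
\delta=\min\{1,\,p+q+1-r\}\quad\mbox{if } ab>cd,\qquad\quad \delta=1\quad\mbox{if }ab\le cd .
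$$

\begin{propo}\label{propK}
If $ab\ge cd$, there is exactly one $K>0$ such that
\begin{equation}\label{K}
a-cK^q=K^{p+q+1-r}\,(b-dK^{-q}).
\end{equation}
Both sides are positive if $ab>cd$, and both vanish if $ab=cd$.
\end{propo}

\begin{proof}
The two sides cannot both be negative, since this would give $ab<cd$. So every root lies in $I=\{K>0:\ d/b\le K^q\le a/c\}$. If $ab=cd$, then $I$ is one point, where both sides vanish. If $ab>cd$, the left side is nonincreasing on $I$, and the right side is strictly increasing by \eqref{struct}. The left side is the larger one near the left end of $I$, and the smaller one near the right end. Hence there is one root, interior to $I$.
\end{proof}

The bound \eqref{struct} is the natural limit for this statement: if $r=p+q+1$, $a=b$ and $c=d=0$, then every $K$ solves \eqref{K}.

\subsection{Classification in an arbitrary domain}

The next theorem contains Theorems \ref{main} and \ref{mainest}.

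\begin{thm}\label{anydom}
Let $\Omega$ be any domain and $\F$ an Isaacs operator. Assume $\sigma>1$ and
\begin{equation}\label{condinf}
r\le1\qquad\mbox{or}\qquad(\,p=0\ \mbox{ and }\ cd>0\,).
\end{equation}
\begin{itemize}
\item[(i)] Let $ab\ge cd$. If $(u,v)$ is a positive solution of \eqref{sys}, $x_0\in\Omega$, and $u-Kv=0$ on $\partial\Omega\cap B_R(x_0)$, then
$$
\big|u(x_0)^\delta-(Kv(x_0))^\delta\big|^{1/\delta}\le C\Big(\frac1R+\sup_{\Omega\cap B_R(x_0)}\beta\Big)^{\frac{2}{\sigma-1}},
$$
with $C=C(n,\lambda,\Lambda,a,b,c,d,p,q,r)$.
\item[(ii)] Let $ab\ge cd$ and $\beta(x)\to0$ as $|x|\to\infty$. Every positive solution with $u-Kv=0$ on $\partial\Omega$ satisfies $u\equiv Kv$.
\item[(iii)] Let $ab<cd$ and $\beta(x)\to0$ as $|x|\to\infty$. There is no positive solution with $u=v=0$ on $\partial\Omega$.
\end{itemize}
\end{thm}

\subsection{Classification in the whole space}

In $\rn$ larger values of $r$ can be allowed, depending on the operator. Here $\mu=0$ and $\F[u]=F(D^2u,x)$. For $\alpha>0$ we consider the hypothesis
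\begin{itemize}
\item[$(S_\alpha)$] there are $R_0>0$ and a positive, $(-\alpha)$-homogeneous function $\Phi\in C(\rn\setminus\{0\})$ such that $F(D^2\Phi,x)\ge0$ for $|x|>R_0$.
\end{itemize}
Operators $A(x)\Delta$ with $\lambda\le A\le\Lambda$ and $n\ge3$ satisfy $(S_{n-2})$. An autonomous operator has a fundamental solution $\Phi_0$ and a scaling exponent $\alpha^*=\alpha^*(F)$, see \cite{ASS}. If $\alpha^*>0$, then $(S_{\alpha^*})$ holds with $\Phi=\Phi_0$. If $\alpha^*\le0$, then $(S_\alpha)$ holds for all $\alpha>0$: take the increasing convex function of $\Phi_0$ given by $(-\Phi_0)^{\alpha/\alpha^*}$ if $\alpha^*<0$, and by $e^{\alpha\Phi_0}$ if $\alpha^*=0$.

\begin{thm}\label{whole}
Let $\mu=0$, let $F(D^2u,x)$ be an Isaacs operator satisfying $(S_\alpha)$, and assume
\begin{equation}\label{condal}
r\le1+\frac2\alpha\qquad\mbox{or}\qquad\Big(\,p\le\frac2\alpha\ \mbox{ and }\ cd>0\,\Big).
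\end{equation}
\begin{itemize}
\item[(i)] If $ab\ge cd$, every positive solution of \eqref{sys} in $\rn$ satisfies $u\equiv Kv$.
\item[(ii)] If $ab<cd$ and $\sigma>1$, then \eqref{sys} has no positive solution in $\rn$.
\end{itemize}
\end{thm}

The thresholds in \eqref{condal} are those of \cite[Theorem 2.1]{MSS} and \cite[Theorem 2.6]{MS}. Those theorems assume $ab\ge cd$, $q\ge|p-r|$, an autonomous operator, and, for small exponents, a bounded solution.

\begin{cor}\label{lap}
Let $\F=\Delta$, $\mu=0$, $n\ge3$, $ab>cd$ and $r<p+q+1$. If $1<\sigma<\frac{n+2}{n-2}$, then \eqref{sys} has no positive solution in $\rn$. If $\sigma=\frac{n+2}{n-2}$, every positive solution has the form $u=Kv$, $v=(k_1+k_2|x-x_0|^2)^{-\frac{n-2}2}$.
\end{cor}

\begin{proof}
We have $2r-1<\sigma\le\frac{n+2}{n-2}$, so $r<1+\frac2{n-2}$. By Theorem \ref{whole}, $u=Kv$ and $-\Delta v=K^p(bK^q-d)v^\sigma$, with a positive coefficient. The results of \cite{GS,CGS} apply to this equation.
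\end{proof}

For the critical system $-\Delta u=u^rv^s$, $-\Delta v=v^ru^s$, this was known for $r\le s$ (see \cite{LM,QS}, and \cite{CDL} for the $p$-Laplacian). The corollary reaches the full range $r<s+1$. At $r=s+1$ the quotient $u/v$ can be any constant.

\subsection{Optimality}\label{secopt}

\begin{thm}\label{sharp}
Let $n\ge2$, $\alpha>0$, $\mu=0$, and suppose that \eqref{condal} fails. Then there is a uniformly elliptic linear operator $L=\sum a_{ij}(x)\partial_{ij}$, with smooth bounded coefficients and $L|x|^{-\alpha}=0$ for $|x|\ge1$, for which \eqref{sys} has a smooth bounded positive solution in $\rn$ whose components are not proportional. If $\alpha=n-2$, one can take $L=A(x)\Delta$.
\end{thm}

Thus \eqref{condal} is necessary and sufficient in the class of operators satisfying $(S_\alpha)$. If \eqref{condinf} fails, then \eqref{condal} fails for large $\alpha$. So \eqref{condinf} is necessary and sufficient in the class of all operators. Counterexamples for the Laplacian, with $p=r$ large, appear in \cite[Theorem 2.4]{MSS}. We do not determine the exact range for the Laplacian itself when $r>n/(n-2)$, nor do we treat the case $r\ge p+q+1$, $ab>cd$.

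The decay of $\beta$ is also needed. Take $a=b=c=d=p=q=r=1$, $\mu=0$ and $\F=\Delta+2k\,\partial_1$ with any $k>0$. The equation $v''+2kv'+v(k-v)(k-2v)=0$ is of Fisher-KPP type, and has a monotone front joining $k/2$ to $0$, see \cite{AW}. Then $(u,v)=(k-v(x_1),v(x_1))$ is a positive solution of \eqref{model} in $\rn$, and $u/v$ is not constant. Since $\sup|u-v|=k$, the dependence on $\beta$ in Theorem \ref{mainest} has the right order.

\section{Preliminaries}\label{sec3}

Let $\mathcal{M}^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. For a number $\beta\ge0$ we write $\mathcal{P}^\pm_\beta[w]=\mathcal{M}^\pm(D^2w)\pm\beta|Dw|$.

\begin{Def}\label{defF}
We call $\F$ an Isaacs operator in $\Omega$ if $F(tX,t\xi,x)=tF(X,\xi,x)$ for $t\ge0$, if
$$
\Mm(X-Y)-\beta(x)|\xi-\eta|\le F(X,\xi,x)-F(Y,\eta,x)\le\Mp(X-Y)+\beta(x)|\xi-\eta|
$$
for a bounded function $\beta\ge0$, and if on each compact subset of $\Omega$, for some $C$ and $\nu>1/2$,
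\begin{equation}\label{cont}
|F(X,\xi,x)-F(X,\xi,y)|\le C|x-y|^\nu(|X|+|\xi|).
\end{equation}
\end{Def}

The continuity condition \eqref{cont} serves only for the next lemma. For $C^2$ functions the lemma is immediate, so Theorem \ref{anydom} holds for classical solutions without \eqref{cont}.

\begin{lem}[{\cite[Lemma 3.2]{A}}]\label{diff}
Let $\F$ be an Isaacs operator, $h_1,h_2$ continuous, and $\F[w_1]\ge h_1$, $\F[w_2]\le h_2$ in an open set where $\beta(x)\le\beta$. Then $\Pp_\beta[w_1-w_2]\ge h_1-h_2$ in that set.
\end{lem}

We use the notation $\|w\|_{\eps,R}=\big(|B_R|^{-1}\int_{B_R}|w|^\eps\big)^{1/\eps}$. All functions in the following lemma are continuous.

\begin{lem}\label{reg}
There are $\eps_0,C>0$, depending only on $n,\lambda,\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] (ABP inequality) If $U\subseteq B_1$ is open, $\Pp_1[w]\ge-h$ in $U$ and $w\le0$ on $\partial U$, then $\sup_Uw\le C\|h_+\|_{L^n(U)}$.
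\item[(ii)] (Weak Harnack inequality) If $w\ge0$ and $\Pm_\beta[w]\le0$ in $B_{2R}$, with $\beta R\le1$, then $\|w\|_{\eps_0,R}\le C\inf_{B_R}w$.
\item[(iii)] (Local maximum principle) If $w\ge0$ and $\Mp(D^2w)\ge0$ in $B_{R}$, then for each $\eps>0$ we have $\sup_{B_{R/2}}w\le C_\eps\|w\|_{\eps,R}$.
\item[(iv)] (Quantitative strong maximum principle) If $w\ge0$ and $-\Mm(D^2w)\ge h\ge0$ in $B_{2R}$, then $R^2\|h\|_{\eps_0,R}\le C\inf_{B_R}w$.
\end{itemize}
\end{lem}

For (i) see \cite[Proposition 2.12]{CCKS}, for (ii) and (iii) see \cite[Theorem 4.8]{CC} and \cite{KS}, and for (iv) see \cite{Kr} and \cite[Lemma 3.7]{MS}.

\begin{lem}[{\cite[Lemma 4.1]{MS}}]\label{coerc}
Let $A>0$ and $\gamma>1$. If $w\ge0$ and $\Mp(D^2w)\ge A(1+|x|^2)^{-1}w^\gamma$ in $\rn$, then $w\equiv0$.
\end{lem}

We also use the weak and strong maximum principles, and two facts which follow from the definition of viscosity solutions. An inequality for $\max(w_1,w_2)$ as a subsolution, or for $\min(w_1,w_2)$ as a supersolution, can be checked at each point on a function which realizes the extremum. A continuous function $w\ge0$ satisfies $\Pp_\beta[w]\ge0$ at each of its zeros, since a test function has a minimum there.

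\section{Estimates for weighted inequalities}\label{sec4}

Let $W\ge0$ be continuous in a ball, let $v$ be positive and continuous in $D=\{W>0\}$, and let $A,\gamma>0$ and $\beta\ge0$ be numbers. We study the following family of inequalities:
\begin{equation}\label{fam}
\Pp_\beta[W-\tau v]\ \ge\ A\,W^\gamma\,\tau v\qquad\mbox{in }\{x\in D:\ W>\tau v\},\quad\mbox{for every }\tau\ge0 .
\end{equation}
Nothing is assumed about $v$ near $\partial D$. The case $\tau=0$ shows that $\Pp_\beta[W]\ge0$ in the whole ball. Note also that
\begin{equation}\label{KO}
\Pp_\beta[W]\ge AW^{1+\gamma}\ \mbox{ in }D\qquad\mbox{implies \eqref{fam} with }v\equiv1 .
\end{equation}

The idea of the next lemma is to slide a multiple of $v$ against a subsolution, as in the theory of principal eigenvalues \cite{BNV}.

\begin{lem}\label{key}
There are $\eps\in(0,1)$ and $A_0>0$, depending only on $n,\lambda,\Lambda,\gamma$, with the following property. If \eqref{fam} holds with $\beta=1$ in a neighbourhood of $\overline{B_1}$, $W\le1$ in $\overline{B_1}$ and $W(0)\ge1-\eps$, then $A\le A_0$.
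\end{lem}

\begin{proof}
Set $k=2(n\Lambda+1)/\lambda$ and $w=\frac12(e^{-k|x|^2}-e^{-k})$. In $B_1$ we have
$$
\Pm_1[w]\ge ke^{-k|x|^2}\big(2\lambda k|x|^2-n\Lambda-1\big).
$$
Hence $\Pm_1[w]\ge0$ in $B_1\setminus B_{1/2}$, and $\Pm_1[w]\ge-C_0$ in $B_1$, where $C_0=k(n\Lambda+1)$. Moreover $w<1/2$, and $w=0$ on $\partial B_1$. Define $\theta\in(0,1/8)$ by $4\theta=\inf_{B_{1/2}}w$. We put $A_0=2^\gamma C_0/(2\theta)$, take $\eps\le\theta$, and suppose that $A>A_0$.

The function $1-W$ is nonnegative and $\Pm_1[1-W]\le0$ in $B_1$. By Lemma \ref{reg}(ii), the set $E=B_{1/2}\cap\{W<1-\theta\}$ satisfies
\begin{equation}\label{small}
|E|\le C(\eps/\theta)^{\eps_0}.
\end{equation}

Let $G=\overline{B_1}\cap\{W\ge1/2\}$, which is a compact subset of $D$, and set
$$
\psi_\tau=W-\tau v-1+w .
$$
The number $\max_G\psi_\tau$ is continuous in $\tau$. It is at least $4\theta-\eps>\theta$ for $\tau=0$, and it tends to $-\infty$ as $\tau\to\infty$. Fix $\tau>0$ such that $\max_G\psi_\tau=\theta$, and let $U=\{x\in D\cap B_1:\psi_\tau>0\}$.

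In $U$ we have $W-\tau v>1-w>1/2$. Thus $\overline U\subseteq G$, and \eqref{fam} applies in $U$. Since $\psi_\tau\le0$ on $G\cap\partial B_1$, we get $\psi_\tau=0$ on $\partial U$ and $\sup_U\psi_\tau=\theta$. Furthermore,
$$
\Pp_1[\psi_\tau]\ \ge\ 2^{-\gamma}A\,\tau v+\Pm_1[w]=:-h\qquad\mbox{in }U .
$$
Clearly $h\le C_0$ in $U$, and $h\le0$ in $U\setminus B_{1/2}$. At a point of $(U\cap B_{1/2})\setminus E$,
$$
\tau v=(W-1)+w-\psi_\tau\ge-\theta+4\theta-\theta=2\theta,
$$
so $h\le0$ there too, because $A>A_0$. Lemma \ref{reg}(i) gives $\theta\le CC_0|E|^{1/n}$. For small $\eps$ this contradicts \eqref{small}.
\end{proof}

\begin{propo}\label{est}
If \eqref{fam} holds in $B_R(x_0)$, then
$$
A\,W(x_0)^\gamma\le C\Big(\frac1R+\beta\Big)^2,\qquad C=C(n,\lambda,\Lambda,\gamma).
$$
\end{propo}

\begin{proof}
We use a point selection of doubling type, cf.\ \cite{PQS}. Assume $W(x_0)>0$. Let $R'=\frac12(1/R+\beta)^{-1}$ and $\rho(x)=R'-|x-x_0|$. Let $x_1$ be a maximum point of $\rho^{2/\gamma}W$ in $\overline{B_{R'}(x_0)}$, and put $\rho_1=\rho(x_1)>0$. With $\eps$ from Lemma \ref{key}, define $\eta\in(0,1)$ by $(1-\eta)^{2/\gamma}=1-\eps$.

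For $|x-x_1|\le\eta\rho_1$ we have $\rho(x)\ge(1-\eta)\rho_1$, and therefore $W(x)\le S:=W(x_1)/(1-\eps)$. Since $\beta\eta\rho_1\le1$, the functions $S^{-1}W(x_1+\eta\rho_1\,\cdot)$ and $S^{-1}v(x_1+\eta\rho_1\,\cdot)$ satisfy the hypotheses of Lemma \ref{key}, with $A\eta^2\rho_1^2S^\gamma$ in place of $A$. Consequently
$$
A\,R'^2\,W(x_0)^\gamma\le A\,\rho_1^2\,W(x_1)^\gamma\le A_0\eta^{-2}.\qedhere
$$
\end{proof}

\begin{cor}\label{liou}
Let $W\ge0$ be continuous in $\rn$, and let $\beta(x)\ge0$ be bounded and tend to zero at infinity. Suppose that \eqref{fam} holds in every ball $B$, with fixed $A,\gamma$ and with $\beta=\sup_B\beta(x)$. Then $W\equiv0$.
\end{cor}

\begin{proof}
Proposition \ref{est} in $B_{|x|/2}(x)$ shows that $W(x)\to0$ as $|x|\to\infty$. Since $W$ is a subsolution in $\rn$, the maximum principle gives $W\equiv0$.
\end{proof}

For Theorem \ref{whole} we also need a lower bound, which remains valid when the absorption dominates.

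\begin{lem}\label{low}
Let $F(D^2u,x)$ be an Isaacs operator satisfying $(S_\alpha)$.
\begin{itemize}
\item[(i)] $(S_{\alpha'})$ holds for every $\alpha'\ge\alpha$.
\item[(ii)] If $\sigma>1+2/\alpha$, $v>0$ and $F(D^2v,x)\le dv^\sigma$ in $\rn$, then $v\ge c_0(1+|x|)^{-\alpha}$ for some $c_0>0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Theta\in C^2(0,\infty)$, with $\Theta'>0$ and $\Theta''\ge0$. A test function touching $\Theta(\Phi)$ from above at $x$ has locally the form $\Theta(\varphi)$, where $\varphi$ touches $\Phi$ from above. By homogeneity $x\cdot D\varphi(x)=-\alpha\Phi(x)$. The chain rule then gives
\begin{equation}\label{chain}
F\big(D^2\Theta(\Phi),x\big)\ge\lambda\alpha^2\,\Theta''(\Phi)\,\Phi^2|x|^{-2}\qquad\mbox{for }|x|>R_0 .
\end{equation}
The choice $\Theta(t)=t^{\alpha'/\alpha}$ proves (i).

For (ii), let $\eta=\sigma-1-2/\alpha>0$ and $\Psi=\eps(\Phi+\Phi^{1+\eta})$. For $|x|>R_0$ we have $\Psi\le C\eps\Phi$, and by \eqref{chain} $F(D^2\Psi,x)\ge c_1\eps\Phi^\sigma$, with $c_1>0$ independent of $\eps$. Fix $\eps$ so small that $F(D^2\Psi,x)\ge d\Psi^\sigma$ for $|x|>R_0$, and $\Psi\le v$ for $|x|=R_0$. By Lemma \ref{diff}, $\Mp(D^2(\Psi-v))\ge0$ where $\Psi>v$ and $|x|>R_0$. As $\Psi\to0$ at infinity, the maximum principle yields $v\ge\Psi$ for $|x|\ge R_0$.
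\end{proof}

\section{Proportionality results}\label{sec5}

Set $K_+=K_-=K$ if $ab\ge cd$. If $ab<cd$, set $K_+=(d/b)^{1/q}$ and $K_-=(a/c)^{1/q}$, so that $K_-<K_+$. Exchanging $(u,a,c)$ with $(v,b,d)$ turns $K_\pm$ into $1/K_\mp$. Hence every upper bound for $u$ in terms of $K_+v$ has a symmetric counterpart for $K_-v$ in terms of $u$.

Replacing $v$ by $K_+v$ gives a system of the same form, with coefficients
$$
aK_+^{-p-q},\qquad bK_+^{1-r},\qquad cK_+^{-p},\qquad dK_+^{1-r-q},
$$
and with the same sign of $ab-cd$. So we may assume that $K_+=1$. By Proposition \ref{propK}, or by the definition of $K_+$ if $ab<cd$, we then have
\begin{equation}\label{norm}
\kappa:=b-d\ge0,\qquad a-c\le\kappa,\qquad \kappa>0\ \mbox{ if and only if }\ ab>cd .
\end{equation}
For a positive solution $(u,v)$ of \eqref{sys} we define
$$
W=(u^\delta-v^\delta)_+^{1/\delta}.
$$
Since $\delta\le1$, we have $0\le W\le(u-v)_+$.

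\begin{lem}\label{ineq}
Assume \eqref{norm}. There is $c_1>0$, depending only on $a,b,c,d,p,q,r$, such that in any open subset of $\Omega$ where $\beta(x)\le\beta$,
\begin{align}
\Pp_\beta[W-\tau v]&\ge c_1\,v^{r-1}u^s\,\tau v&&\mbox{in }\{W>\tau v\},\ \mbox{ for all }\tau\ge0,\label{I1}\\
\Pp_\beta[W]&\ge c_1c\;v^pu^{q+r-1}W&&\mbox{in }\{W>0\}.\label{I2}
\end{align}
\end{lem}

\begin{proof}
Let $\varphi$ touch $W-\tau v$ from above at a point $x_0$ where $W>\tau v$. Put
$$
k_1=(W/u)^{1-\delta}(x_0),\qquad k_2=(W/v)^{1-\delta}(x_0).
$$
Near $x_0$ we have $u=(W^\delta+v^\delta)^{1/\delta}$. This is a concave, $1$-homogeneous function of $(W,v)$, so it lies below its tangent plane:
$$
k_1u\le W+k_2v\quad\mbox{near }x_0,\qquad\mbox{with equality at }x_0 .
$$
Hence $\varphi$ also touches $k_1u-(k_2+\tau)v$ from above at $x_0$. By Lemma \ref{diff} and the homogeneity of $\F$, at $x_0$,
\begin{equation}\label{touch}
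\Pp_\beta[\varphi]\ \ge\ (k_2+\tau)g-k_1f-\mu\,(W-\tau v)\ \ge\ (k_2+\tau)g-k_1f .
\end{equation}

It remains to estimate the right-hand side. At $x_0$ we have $u>v$, and by \eqref{norm}
\begin{equation}\label{fg}
f\le\kappa u^rv^s-c\,u^rv^p(u^q-v^q),\qquad g=\kappa v^ru^s+d\,v^ru^p(u^q-v^q).
\end{equation}
If $\kappa>0$, then $r+\delta-1\le s$, and so
$$
k_2v^ru^s-k_1u^rv^s=W^{1-\delta}\big(v^{r+\delta-1}u^s-u^{r+\delta-1}v^s\big)\ge0 .
$$
Also $u^q-v^q\ge c_q\,u^{q-\delta}W^\delta$ with $c_q=\min\{1,q/\delta\}$, because $1-t^m\ge\min\{1,m\}(1-t)$ for $t\in[0,1]$ and $m>0$. Whether or not $\kappa$ vanishes, it follows that
$$
k_2g-k_1f\ \ge\ k_1c\,u^rv^p(u^q-v^q)\ \ge\ c_qc\;v^pu^{q+r-1}W\ \ge\ 0 .
$$
This proves \eqref{I2}. If $\kappa>0$ it also proves \eqref{I1}, since $\tau g\ge\kappa v^{r-1}u^s\tau v$.

If $\kappa=0$, then $\delta=k_1=k_2=1$, $f\le0$, $d=b$ and $u=v+W$. The right-hand side of \eqref{touch} is at least
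$$
(1+\tau)g\ \ge\ b\,c_q\,v^{r-1}u^s\,\frac{(v+\tau v)W}{v+W}\ \ge\ b\,c_q\,v^{r-1}u^s\,\tau v,
$$
where the last step uses $W>\tau v$.
\end{proof}

\subsection{Case of an arbitrary domain}

\begin{proof}[Proof of Theorem \ref{anydom}]
Normalize as in \eqref{norm}, and extend $W$ and $\beta$ by zero outside $\Omega$. If $u-v=0$ on $\partial\Omega\cap B$ for a ball $B$, then $W$ is continuous in $B$. We claim that \eqref{fam} holds in $B$ with $\gamma=\sigma-1$ and a fixed $A$. If $r\le1$, this follows from \eqref{I1}, since
$$
v^{r-1}u^s\ge u^{\sigma-1}\ge W^{\sigma-1}\qquad\mbox{where }u>v .
$$
If $p=0$ and $cd>0$, it follows, with the function $1$ in place of $v$, from \eqref{I2} and \eqref{KO}.

Proposition \ref{est} and the symmetry now give (i). Under the hypotheses of (ii) or (iii), Corollary \ref{liou} gives $W\equiv0$. By symmetry, in the original variables,
\begin{equation}\label{cone}
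K_-v\le u\le K_+v\qquad\mbox{in }\Omega .
\end{equation}
This proves (ii).

Let $ab<cd$. Choose $K'\in(K_-,K_+)$ and set $M=\max(u,K'v)$. By \eqref{cone}, $u$ and $v$ are comparable to $M$. Hence, for some $c_2>0$,
\begin{align*}
\F[u]&\ge\big(c-aK'^{-q}\big)u^{r+q}v^p\ge c_2M^\sigma&&\mbox{where }u\ge K'v,\\
\F[K'v]&\ge K'\big(d-bK'^q\big)v^{r+q}u^p\ge c_2M^\sigma&&\mbox{where }u\le K'v .
\end{align*}
So $\F[M]\ge c_2M^\sigma$ in $\Omega$, and the extension of $M$ by zero is continuous in $\rn$. By \eqref{KO} and Corollary \ref{liou}, $M\equiv0$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainest}]
Take $r=1$. Each component $w$ of a nonnegative solution satisfies locally $\F[w]\le Cw$. By the strong maximum principle it is positive or identically zero. Now apply Theorem \ref{anydom}. For Theorem \ref{mainest} with $ab=cd$, use that $|x^\delta-y^\delta|^{1/\delta}\le|x-y|$ for $\delta\le1$.
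\end{proof}

\subsection{Case of the whole space}

\begin{proof}[Proof of Theorem \ref{whole}]
Let $(u,v)$ be a positive solution, normalized as in \eqref{norm}. It suffices to prove $W\equiv0$. Indeed, \eqref{cone} then follows by symmetry. This is (i), and (ii) is deduced from \eqref{cone} exactly as above. If $r\le1<\sigma$, Theorem \ref{anydom} applies. Three cases remain. In the first two we use that
\begin{equation}\label{g}
g\ge-dv^\sigma\ \mbox{ in }\rn,\qquad\qquad g\ge b(1-2^{-q})\,v^ru^s\ \mbox{ where }u\ge2v .
\end{equation}
Both follow from $b\ge d$.

\medskip
\textbf{First case}: $r>1$, $cd>0$ and $p\le2/\alpha$. Since $p<\sigma-1$, Lemma \ref{low}(i) lets us increase $\alpha$ so that $p\le2/\alpha<\sigma-1$. By \eqref{g} and Lemma \ref{low}(ii), $v^p\ge c_0(1+|x|^2)^{-1}$ for some $c_0>0$. Then \eqref{I2} gives
$$
\Mp(D^2W)\ge A(1+|x|^2)^{-1}W^{q+r}\qquad\mbox{in }\rn
$$
for some $A>0$, and $W\equiv0$ by Lemma \ref{coerc}.

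\medskip
\textbf{Second case}: $1<r\le1+2/\alpha$. Increasing $\alpha$, we may assume $\alpha(r-1)=2$. Then $\sigma>1+2/\alpha$, so $v\ge c_0(1+|x|)^{-\alpha}$ by Lemma \ref{low}(ii). Thus
$$
\ell:=\liminf_{|x|\to\infty}v/\Phi\in(0,\infty].
$$
By \eqref{I1}, the inequalities \eqref{fam} hold in $B_{2R}$ with $\gamma=s$, $\beta=0$ and $A=c_1(\inf_{B_{2R}}v)^{r-1}$. Proposition \ref{est} gives
$$
W(x)^s\le C\big(R^\alpha\inf_{B_{2R}}v\big)^{1-r}\qquad\mbox{for }|x|\le R .
$$
Letting $R\to\infty$, we see that $W$ is bounded, and that $W\equiv0$ if $\ell=\infty$.

Suppose that $\ell<\infty$ and $S=\sup W>0$. We adapt the treatment of critical exponents in \cite{AS}. Choose $x_k$ with $R_k=|x_k|\to\infty$ and $v(x_k)/\Phi(x_k)\to\ell$. Let $\ell_k=\inf_{|x|\ge R_k/2}v/\Phi$, so that $\ell_k\to\ell$. For $y\in \overline{B_1}$ and $x=x_k+R_ky/2$, set
$$
z_k(y)=R_k^\alpha\,(v-\ell_k\Phi)(x),\qquad g_k(y)=\tfrac14R_k^{\alpha+2}g\big(u(x),v(x)\big),
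$$
and let $E_k=\{y\in B_1: W(x)<S/2\}$. Then $z_k\ge0$ and $z_k(0)\to0$. For large $k$, Lemma \ref{diff} gives $\Mp(-D^2z_k)\ge g_k$. Also $|E_k|\to0$, by Lemma \ref{reg}(ii) applied to $S-W$, whose infimum over $\rn$ is zero.

Where $z_k<1$ we have $C^{-1}R_k^{-\alpha}\le v\le CR_k^{-\alpha}$. By \eqref{g}, at such points and for large $k$,
$$
g_k\ge-CR_k^{\alpha+2-\alpha\sigma}\ge-1 .
$$
If in addition $y\notin E_k$, then $u\ge W\ge S/2\ge2v$. Since $\alpha r=\alpha+2$, \eqref{g} gives $g_k\ge c_2>0$, with $c_2$ independent of $k$.

Let $\theta=\min\{1,c_2/(2n\Lambda)\}$ and $\psi_k=\theta(1-|y|^2)-z_k$. In the set $\{\psi_k>0\}$ we have $z_k<1$ and $\Mp(D^2\psi_k)\ge g_k-c_2$. The right-hand side is at least $-1-c_2$, and it is nonnegative outside $E_k$. By Lemma \ref{reg}(i),
$$
\theta-z_k(0)\le C|E_k|^{1/n}\to0,
$$
which is absurd. Hence $W\equiv0$.

\medskip
\textbf{Third case}: $\sigma\le1$ and $ab\ge cd$. Now $r<1$, $s\le1$ and $a-c=b-d=\kappa$. Let $Z=\min(u,v)$ and $M=\max(u,v)$. By \eqref{fg} and its symmetric version,
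$$
-\Mm(D^2Z)\ge c_2Z^rV,\qquad\mbox{where}\quad V=M^s\ \mbox{ if }\kappa>0,\qquad V=M^{s-1}|u-v|\ \mbox{ if }\kappa=0 .
$$
With $m(R)=\inf_{B_R}Z\le Z(0)$, Lemma \ref{reg}(iv) gives
$$
R^2\|V\|_{\eps_0,R}\le Cm(R)^{1-r}.
$$
If $\kappa>0$, then $V\ge m(R)^s$ in $B_R$. So $R^2\le CZ(0)^{1-\sigma}$ for all $R$, which is impossible.

If $\kappa=0$, we obtain $\|V\|_{\eps_0,R}\to0$, while $\|Z\|_{\eps_0,R}\le CZ(0)$ by Lemma \ref{reg}(ii). Distinguishing whether $|u-v|\le Z$ or not, we find
$$
W\le|u-v|=VM^{1-s}\le2VZ^{1-s}+(2V)^{1/s}.
$$
H\"older's inequality now shows that $\|W\|_{s\eps_0,R}\to0$. Since $\Mp(D^2W)\ge0$, Lemma \ref{reg}(iii) gives $W\equiv0$.
\end{proof}

\section{Solutions with nonproportional components}\label{sec6}

\begin{proof}[Proof of Theorem \ref{sharp}]
We prescribe $v$, then solve an ordinary differential equation for $u$, and choose the operator last. If $cd=0$, we may assume $c=0$ by symmetry. Let $m=p$ if $c>0$, and $m=p+q$ if $c=0$. Since \eqref{condal} fails, and by \eqref{struct} when $c=0$,
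\begin{equation}\label{exps}
\alpha r>\alpha+2,\qquad\alpha m>2 .
\end{equation}

\textbf{Step 1: a region in the $(u,v)$-plane.} Fix $T$ so large that $bT^q>d$ and $k:=(f/g)(T,1)<T$. This is possible because for large $T$ we have $f(T,1)<0$ if $c>0$, and $(f/g)(T,1)=O(T^{r-s})=o(T)$ if $c=0$. For $0\le v\le1$, the function $l(v)=T-k(1-v)$ satisfies $l(v)\ge\min\{T,T-k\}>0$ and $l(v)\ge Tv$. Hence there is $\eta>0$ such that, whenever $0<v\le1$ and $|u-l(v)|\le\eta$,
\begin{equation}\label{reg6}
C^{-1}\le u\le C,\qquad C^{-1}v^r\le g\le Cv^r,\qquad|f/g|\le Cv^{m-r}.
\end{equation}

\textbf{Step 2: a reference operator.} Write $\rho=|x|$ and $\partial_{\rho\rho}=\rho^{-2}\sum x_ix_j\partial_{ij}$. Take a smooth function $\omega(\rho)$ with $\omega'>0$ on $(0,\infty)$, equal to a multiple of $\rho^{n-1}$ near $0$ and to $\rho^{\alpha+1}$ for $\rho\ge1$. Set
$$
L_0=\partial_{\rho\rho}+\frac{\rho\,\omega'}{(n-1)\,\omega}\,(\Delta-\partial_{\rho\rho}).
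$$
This operator is uniformly elliptic, has smooth coefficients, and equals $\Delta$ near the origin. If $\alpha=n-2$ we take $\omega=\rho^{n-1}$, and then $L_0=\Delta$.

On radial functions $L_0w=(\omega w')'/\omega$. Let $\Gamma(\rho)=\int_\rho^\infty dt/\omega(t)$, which equals $\rho^{-\alpha}/\alpha$ for $\rho\ge1$. The regular radial solutions of $-L_0w=h$ are given by
\begin{equation}\label{rep}
w(\rho)=w(0)-\int_0^\rho\Big(1-\frac{\Gamma(\rho)}{\Gamma(t)}\Big)\Gamma(t)\,\omega(t)\,h(t)\,dt .
\end{equation}

\textbf{Step 3: the function $v$.} For small $\eps>0$ let
$$
h=\eps(1+\rho^2)^{-\alpha r/2}+h_1,\qquad 0\le h_1\in C_c^\infty(1,1+\eps),
$$
where $h_1$ is normalized so that $d\nu=\Gamma\omega h\,dt$ is a probability measure on $(0,\infty)$. In this step and the next, constants do not depend on $\eps$. By \eqref{exps}, $\nu([1,1+\eps])\ge1-C\eps$ and $\int_0^\infty\omega h\le C$.

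Let $v$ solve $-L_0v=h$, $v(0)=1$. By \eqref{rep}, $v(\rho)=\int_0^\infty\min\{1,\Gamma(\rho)/\Gamma(t)\}\,d\nu(t)$. Therefore $0<v\le1$ and
\begin{equation}\label{vb}
C^{-1}(1+\rho)^{-\alpha}\le v\le C(1+\rho)^{-\alpha},\qquad\quad 1-v\le C\eps\ \mbox{ on }[0,1+\eps].
\end{equation}

\textbf{Step 4: the function $u$.} Let $u$ be the regular radial solution of
$$
-L_0u=(f/g)(u,v)\,h,\qquad u(0)=T,
$$
on the maximal interval $[0,\rho_*)$ where $|u-l(v)|<\eta$. For $\rho<\min\{\rho_*,1+\eps\}$, \eqref{reg6} and \eqref{vb} give $|f/g|\le C$. Then \eqref{rep} yields $|u-T|\le C(1-v)\le C\eps$, and so $|f/g-k|\le C\eps$ for these $\rho$.

The function $u-l(v)$ vanishes at $0$ and solves $-L_0(u-l(v))=(f/g-k)h$. By \eqref{rep}, \eqref{reg6}, \eqref{vb} and \eqref{exps}, for all $\rho<\rho_*$,
$$
|u-l(v)|(\rho)\le\int_0^\rho|f/g-k|\,d\nu\le C\eps+C\eps\int_1^\infty\big(t^{\alpha(r-m)}+1\big)\,t^{1-\alpha r}\,dt\le C\eps .
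$$
We fix $\eps$ such that the last bound is less than $\eta/2$. Then $\rho_*=\infty$.

\textbf{Step 5: the operator.} Put $A=g(u,v)/h$ and $L=AL_0$. The function $A$ is smooth. It lies between two positive constants, because both $g(u,v)$ and $h$ are comparable to $(1+\rho)^{-\alpha r}$. By construction
$$
-Lu=f(u,v),\qquad -Lv=g(u,v)\qquad\mbox{in }\rn,
$$
and $L|x|^{-\alpha}=0$ for $|x|\ge1$. Finally $u\ge C^{-1}$, while $v\to0$ at infinity, so $u/v$ is not constant.
\end{proof}

\end{document}
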